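\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\poly}{\mathrm{poly}}
\begin{document}
\title{Multicommodity Flow in Wireless Networks\\ Without Free Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dense wireless network of $n$ nodes with independent fading is known to support a total throughput almost linear in $n$, provided that the channel gains are revealed to the nodes for free. We determine what remains when the gains must be learned over the air. Consider Rayleigh block fading with coherence time $L$, an arbitrary placement of nodes in the plane, and enough power to reach across the network. We show that the entire $n^2$ dimensional Shannon capacity region equals, up to polylogarithmic factors, the multicommodity flow region of an explicit graph. The converse covers all codes, including those that use feedback within a fading block and channel reciprocity.

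For randomly placed nodes the total throughput is $\min\{n,\sqrt{nL}\}$ up to such factors. Thus, for every fixed coherence time, the $\sqrt n$ law of Gupta and Kumar is an information theoretic limit. Moreover, multihop routing is then nearly optimal for every placement and every traffic matrix.

We also show that telling each receiver its own gains does not restore linear scaling. If the fading is independent from slot to slot, the throughput is $O(n^{2/3}\log^8 n)$, although the cut-set bound is at least linear in $n$.
\end{abstract}

\section{Introduction}

\subsection{Prior Work}

Gupta and Kumar \cite{GK} showed that multihop routing among $n$ randomly placed nodes carries a total throughput of about $\sqrt n$. Their work raised two questions. Can any other scheme do better? What is the answer for general placements and general traffic?

Madan, Shah and L\'ev\^eque \cite{MSL} approached the second question through the theorem of Leighton and Rao \cite{LR}. They bounded the product multicommodity flow of an arbitrary fading network from below by multihop routing and from above by a cut-set bound. The ratio of their bounds depends on the degrees of a connectivity graph and can be polynomial in $n$.

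Later work closed such gaps by improving the achievable rates. Multihop routing is order optimal when power is scarce and attenuation is strong \cite{XK,OLT}. In dense networks, however, hierarchical cooperation achieves throughput $n^{1-\epsilon}$ \cite{OLT}. Niesen, Gupta and Shah \cite{NGS} found the balanced capacity region of random extended networks within a factor $n^{o(1)}$. Niesen \cite{N} used interference alignment to find the capacity region of arbitrary dense networks within a logarithmic factor, and the scaling is again linear. Kannan and Viswanath \cite{KV} obtained a logarithmic gap for general fading networks, with a power loss polynomial in the degree. Franceschetti, Migliore and Minero \cite{FMM} recovered a $\sqrt n$ law for extended networks by replacing independent fading with an electromagnetic model.

The results \cite{OLT,NGS,N,KV} assume that channel state information (CSI) is supplied at no cost. The cost of CSI is well understood for a single multiple antenna link \cite{MH,ZT}, and it is known to limit cooperation in cellular systems \cite{LHA}. We are not aware of an earlier determination of the scaling law, or of the capacity region, of an ad hoc network that must acquire its own CSI.

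\subsection{Contribution and Organization}

We keep independent Rayleigh fading, as in \cite{MSL}, and remove the free CSI. Section~\ref{sec:traffic} recalls the required facts about flows. Section~\ref{sec:gauss} contains two results.

Theorem~\ref{thm:main} characterizes the capacity region when no CSI is given, for every placement and every coherence time. For bounded coherence time it shows that multihop routing, which gave the lower bound in \cite{MSL}, is optimal up to polylogarithmic factors. The converse writes the channel across a cut as a sum of few matrices with i.i.d.\ entries. It uses a nonnegative version of the multipole expansion \cite{GR} and the unitary invariance exploited in \cite{MH}. The achievable scheme builds on the multiple access form of hierarchical cooperation \cite{OL}, on noisy network coding \cite{LKEC}, and on the coarse quantization of \cite{KOE,HC}.

Theorem~\ref{thm:local} treats fading that is independent from slot to slot, when each receiver knows its own incoming gains. Here a cut-set argument cannot succeed, because it lets the receivers pool their CSI. We treat the receivers as parties with limited communication, as in distributed estimation \cite{BGMNW}, and prove an inequality of reverse hypercontractive type. Such inequalities were used for the relay channel in \cite{LO}. Our second moment argument is related to the sampling theorem of \cite{KR}. The resulting bound rules out linear scaling, but we do not have a matching scheme: for this model the exponent of the throughput is only shown to lie between $1/2$ and $2/3$.

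\section{Traffic Flows}\label{sec:traffic}

\subsection{Capacity Region}

Let $V=\{1,\dots,n\}$ with $n\ge2$. A traffic matrix $\lambda=[\lambda_{ij}]$ is \emph{feasible} if independent messages can be sent from each $i$ to each $j\ne i$ at rates $\lambda_{ij}$, with vanishing probability of error. The capacity region $\Lambda$ is the closure of the set of feasible matrices. Rates are in nats per slot.

\begin{definition}[Product Multicommodity Flow (PMF)]
For weights $\pi(i)\ge0$, let $f^*_\pi$ be the largest $f$ such that $[f\pi(i)\pi(j)]\in\Lambda$. For unit weights, which give uniform multicommodity flow, we write $f^*$ and call $n^2f^*$ the throughput.
\end{definition}

By two stage routing, every permutation flow can be supported at rate $nf^*/2$ per node \cite[Lemma 1]{MSL}.

\subsection{Wireline Networks}

Consider an undirected graph with edge capacities whose vertex set contains $V$. Its \emph{flow region} $\cF$ consists of the traffic matrices on $V$ that can be routed fractionally within the capacities. For a set $\cS$ of vertices, let $c(\cS)$ be the total capacity of the edges leaving $\cS$. We write $S=\cS\cap V$, $S^c=V\setminus S$ and $\lambda(S,S^c)=\sum_{i\in S,j\in S^c}\lambda_{ij}$.

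\begin{theorem}[\cite{LLR,AR}]\label{thm:flowcut}
If $\lambda(S,S^c)+\lambda(S^c,S)\le c(\cS)$ for every $\cS$, then $\lambda\in O(\log n)\,\cF$.
\end{theorem}

\section{Gaussian Fading Channel Model}\label{sec:gauss}

\subsection{Channel Model}

The nodes occupy arbitrary distinct points $z_i$ of the unit square $[0,1)^2\subset\C$. Let $r_{ij}=|z_i-z_j|$ and $r_{\min}=\min_{i\ne j}r_{ij}$. In slot $t$, node $j$ receives
\[
Y_j(t)=\sum_{i\ne j}H_{ji}(t)X_i(t)+Z_j(t),\qquad H_{ji}(t)\sim\CN(0,r_{ij}^{-\alpha}),
\]
where $\alpha>2$ and the $Z_j(t)$ are i.i.d.\ $\CN(0,1)$. The gains are constant during blocks of $L\ge1$ slots and independent between blocks. Within a block they are either independent for all ordered pairs, or \emph{reciprocal}, meaning that $H_{ij}=H_{ji}$ and distinct unordered pairs are independent.

The nodes know the placement. The input of a node may depend on its messages, its private randomness and all its past outputs, including those in the current block. Each node has expected power at most $P$, averaged over time. We assume $P\ge1$. Lowering the power only shrinks $\Lambda$, so our upper bounds for $P=1$ also hold for $P<1$.

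Set
\[
\ell=\log(4nLP/r_{\min}).
\]
Implied constants depend only on $\alpha$, and $\poly$ denotes a quantity bounded by $e^{O(\ell)}$.

\subsection{Graph Definitions}

Let $K=\lceil\log_2(4/r_{\min})\rceil=O(\ell)$. For $0\le k\le K$, divide the unit square into half-open squares of side $2^{-k}$, said to have level $k$. A \emph{cell} $Q$ is such a square that contains a node, and $|Q|$ is its number of nodes.

Two squares of the same level \emph{touch} if their closures meet. A node is \emph{far} from $Q$ if its own square at the level of $Q$ does not touch $Q$. It is then also far from every cell inside $Q$. Each cell of level $K$ contains one node, from which all other nodes are far. We identify these cells with $V$.

\begin{definition}
The vertices of the graph $G_L$ are the cells. Each cell is joined to its parent and to the other cells of its level that it touches. The edge $QQ'$ has capacity
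\[
c(QQ')=\min\{L,|Q|,|Q'|\}.
\]
\end{definition}

From now on, $\cF$ and $c(\cS)$ refer to $G_L$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:kernel}
Let $Q$ be a cell and $0<\epsilon<1/2$. There are $O(\log^2(1/\epsilon))$ pairs of nonnegative functions $u_k,v_k$ such that, for all $i\in Q$ and all $j$ far from $Q$,
\[
0\le r_{ij}^{-\alpha}-\sum_k u_k(i)v_k(j)\le\epsilon\, r_{ij}^{-\alpha}.
\]
\end{lemma}
\begin{IEEEproof}
Fix a constant $\chi\ge4$ with $(1-1/\chi)^{-\alpha}\le3/2$. Split $Q$ into $O(1)$ pieces, each lying in a disc of some center $o$ and radius $a$ such that $|z_j-o|\ge\chi a$ for all far nodes. It suffices to treat one piece.

Put $\xi_i=(z_i-o)/a$ and $\zeta_j=\chi a/(z_j-o)$, both of modulus at most one. Let $c_p\ge0$ be the Taylor coefficients of $(1-x)^{-\alpha/2}$. Then
\[
|z_j-o|^{\alpha}r_{ij}^{-\alpha}=|1-\xi_i\zeta_j/\chi|^{-\alpha}
=\sum_{p,q\ge0}c_pc_q\chi^{-p-q}\,\mathrm{Re}\bigl(\xi_i^p\bar\xi_i^q\,\zeta_j^p\bar\zeta_j^q\bigr).
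\]
Expanding each real part into two products gives $1+\sum_s\gamma_sa_s(i)b_s(j)$, with $|a_s|,|b_s|\le1$, $\gamma_s\ge0$ and $\sum_s\gamma_s\le1$. This equals
\[
\Bigl(1-\sum_s\gamma_s\Bigr)+\sum_s\frac{\gamma_s}{2}\bigl[(1+a_s)(1+b_s)+(1-a_s)(1-b_s)\bigr],
\]
a sum of products of nonnegative functions. Keep the constant and the $O(d^2)$ terms with $p+q\le d$. The others sum to at most $4\cdot2^{-d}(1-2/\chi)^{-\alpha}$, while the whole sum is at least $2^{-\alpha}$. Take $d=O(\log(1/\epsilon))$.
\end{IEEEproof}

Both converses use this lemma to \emph{split the channel}. Suppose that on $S\times S^c$
\begin{equation}\label{eq:split}
r_{ij}^{-\alpha}=\sum_{k\ge1}u_k(i)v_k(j)+e_{ij},\qquad 0\le e_{ij}\le\epsilon\, r_{\min}^{-\alpha},
\end{equation}
where $u_k,v_k\ge0$ vanish outside sets $I_k\subseteq S$ and $J_k\subseteq S^c$. Rescale so that $\max u_k=\max v_k\le r_{\min}^{-\alpha/2}$, and put $\gamma^2=2+2\sum_k\max v_k$. Take independent matrices $G^k$, indexed by $J_k\times I_k$, and $G^0$, indexed by $S^c\times S$, with i.i.d.\ $\CN(0,1)$ entries. With independent unit noises, define
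\begin{equation}\label{eq:comp}
y^k=G^kx^k+z^k,\quad x_i^k=\gamma\sqrt{u_k(i)}X_i,\qquad
y_j^0=\gamma\sum_{i\in S}\sqrt{e_{ij}}\,G^0_{ji}X_i+z_j^0 .
\end{equation}
The gains $H_{ji}=\sum_{k\ge1}\sqrt{u_k(i)v_k(j)}G^k_{ji}+\sqrt{e_{ij}}G^0_{ji}$ have the correct law. Also, $\gamma^{-1}(y_j^0+\sum_{k\ge1}\sqrt{v_k(j)}\,y_j^k)$ equals $\sum_{i\in S}H_{ji}X_i$ plus noise of variance at most $1/2$. Hence a node given its coordinates of these \emph{components} can simulate its original output, by adding noise. We call component $0$ the \emph{residual}.

We always take $\epsilon=e^{-C_0\ell}$ and choose the constant $C_0$ last. It enters the other quantities called $\poly$ only through the number of components, and so only through factors $C_0^{O(1)}$. Thus $\epsilon\cdot\poly$ can be made as small as needed.

The next lemma is used only for receiver CSI. For a measure $\nu$ we write $\nu f=\int f\,d\nu$.

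\begin{lemma}\label{lem:hyper}
There is an absolute constant $C$ with the following property. Let $\nu$ be a centered circularly symmetric Gaussian law on $\C^d$. Let $\Theta$ be a matrix with $M$ independent columns of law $\nu$. Let $\mu_\Theta$ be the law of $\Theta a$, for fixed $\Theta$ and $a$ uniform on the unit sphere of $\C^M$. If $\omega\ge10$ and $\beta=C\omega^{5/2}/\sqrt M\le1/2$, then every bounded $f\ge0$ satisfies
\[
\E\log\bigl(\mu_\Theta f+e^{-\omega}\nu f\bigr)\ \ge\ \log\|f\|_{L^{1-\beta}(\nu)}-6e^{-\omega}.
\]
\end{lemma}
\begin{IEEEproof}
Put $p=1-\beta$ and normalize $\|f\|_p=1$, so that $\nu f\ge1$. We may assume $\nu f\le e^\omega$, since otherwise the claim is immediate. Let $\tilde f=\min\{f,e^{2\omega/\beta}\}$. Then $\nu f^p-\nu\tilde f^p\le e^{-2\omega}\nu f\le e^{-\omega}$. Hence $\phi(s)=\log\|\tilde f\|_s$ is nondecreasing on $[p,1]$, with values in $[-4e^{-\omega},\omega]$.

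Set $t_0=C'\sqrt{\omega/M}$, with $C'$ a large absolute constant. The function $\log(\phi+5e^{-\omega})$ varies by at most $2\omega$ on $[p,1]$. The sequence $p(1+t_0)^i$ makes at least $\lfloor C\omega^2/C'\rfloor$ steps in this interval. So, for $C/C'$ large, some step from $s$ to $s(1+t_0)$ satisfies
\begin{equation}\label{eq:step}
\Delta:=\phi(s(1+t_0))-\phi(s)\le\frac{\phi(s)+5e^{-\omega}}{48\omega}\le\frac1{24}.
\end{equation}

Let $g=\tilde f^s/\nu\tilde f^s$ and $Z=\mu_\Theta g$. Since $\Theta a$ has law $\nu$ for each $a$, we have $\E Z=1$. For fixed $a,a'$, the vectors $\Theta a$ and $\Theta a'$ have scalar correlation of modulus $t=|\langle a,a'\rangle|$. Gaussian hypercontractivity \cite{Nelson} states that $\E[g(\Theta a)g(\Theta a')]\le\|g\|_{1+t}^2$.

For $t\le t_0$ this is at most $e^{2\Delta}$. For every $t$ it is at most $\|g\|_\infty^{2t}\le4e^{t\sqrt M}$, because $\|g\|_\infty\le2e^{2\omega/\beta}$. For independent uniform $a,a'$ we have $\Pr(t>x)=(1-x^2)^{M-1}\le e^{-Mx^2/2}$. Thus, for $C'$ large, the event $t>t_0$ contributes at most $e^{-2\omega}$ to $\E Z^2$, and
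\[
\mathrm{Var}\,Z\le3\Delta+e^{-2\omega}.
\]

Jensen's inequality gives $\mu_\Theta f\ge e^{\phi(s)}Z^{1/s}$. Also $e^{-\omega}\nu f\ge e^{\phi(s)}e^{-2\omega/s}$. For $z\ge0$,
\[
\log\max\{z,e^{-2\omega}\}\ge(z-1)-8\omega(z-1)^2,
\]
as one checks separately for $z\ge1/2$ and $z<1/2$. The expectation in the lemma is therefore at least $\phi(s)-16\omega(3\Delta+e^{-2\omega})$. By (\ref{eq:step}), this is at least $-6e^{-\omega}$.
\end{IEEEproof}

\subsection{Results}

\subsubsection{Random Fading with No CSI}

Here the nodes are told nothing about the realized gains. They may estimate and exchange them by any means the channel allows.

\begin{theorem}\label{thm:main}
For every placement and every $L$, with or without reciprocity, the following hold.
\begin{itemize}
\item[(a)] Every $\lambda\in\Lambda$ and every vertex set $\cS$ of $G_L$ satisfy $\lambda(S,S^c)\le O(\ell^3)\,c(\cS)$.
\item[(b)] $\Omega(\ell^{-8})\,\cF\ \subseteq\ \Lambda\ \subseteq\ O(\ell^4)\,\cF$.
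\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:pmf}
Let $\Upsilon=\min_{\cS}c(\cS)/(\pi(S)\pi(S^c))$, where $\pi(S)=\sum_{i\in S}\pi(i)$. Then
\[
\Omega(\ell^{-9})\,\Upsilon\le f_\pi^*\le O(\ell^3)\,\Upsilon .
\]
Moreover, multihop routing over point-to-point links that treat interference as noise achieves $\Omega(L^{-2}\ell^{-5})\,\Lambda$.
\end{corollary}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
Assume that $S$ and $S^c$ are nonempty, so that $c(\cS)\ge1$.

\emph{Step 1: covering the cut.} For each cut edge between a child and its parent, call the child \emph{special}. For each cut edge within a level, choose an endpoint with the smaller number of nodes and call its children special. Then
\begin{equation}\label{eq:special}
\sum_{A\text{ special}}\min\{L,|A|\}\le4c(\cS).
\end{equation}
Let $A(i)$ be the smallest special cell containing $i$, if there is one. Say that $i$ \emph{sees} $j$ if $A(i)$ exists and $j$ is far from it.

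For $i\in S$ and $j\in S^c$, one of the two sees the other. Indeed, let $k<K$ be the deepest level at which their cells touch. The path from $i$ up to level $k$, across if necessary, and down to $j$ contains a cut edge. This edge supplies a special cell of level greater than $k$ containing one of the nodes, and the other node is far from it.

To each special cell $A$ assign two sets of pairs $(i,j)\in S\times S^c$:
\begin{itemize}
\item those with $A(i)=A$ and $j$ far from $A$;
\item those with $A(j)=A$ and $i$ far from $A$, such that $i$ does not see $j$.
\end{itemize}
These sets partition $S\times S^c$, and the first is a product set. So is the second, since for $i$ far from $A$, whether $i$ sees $j$ does not depend on $j\in A$. To check this, note that if $A(i)$ is no larger than $A$, then $i$ sees all of $A$. If $A(i)$ is larger, then $A$ lies in a single square at the level of $A(i)$.

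Applying Lemma~\ref{lem:kernel} to each product set gives (\ref{eq:split}), with $O(\ell^2)$ components per special cell. For each component, $I_k$ or $J_k$ lies in that cell. By (\ref{eq:special}),
\begin{equation}\label{eq:count}
\sum_{k\ge1}\min\{L,|I_k|,|J_k|\}=O(\ell^2)\,c(\cS).
\end{equation}

\emph{Step 2: the likelihood.} Merge $S$ into one party and $S^c$ into another. Split both directions of the channel as in (\ref{eq:comp}). In the reverse direction, component $k$ has inputs $\tilde x^k$ and outputs $\tilde y^k$. Its matrix is $(G^k)^T$ in the reciprocal case and an independent copy otherwise.

The gains within a party are part of its private randomness. Let $\mathbf A$ and $\mathbf B$ be the views of the two parties after $N$ blocks: their messages, private randomness and component outputs. By Fano's inequality it suffices to prove
\begin{equation}\label{eq:goal}
I(\mathbf A;\mathbf B)\le NL\cdot O(\ell^3)\,c(\cS).
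\end{equation}

Given the matrices, the density of all outputs is a product of noise densities, even though the inputs depend on past outputs. Integrate out the matrices. With respect to a product measure, $(\mathbf A,\mathbf B)$ then has density
\[
\exp\sum_{\text{blocks}}\ \sum_{k\ge0}F_k .
\]
Here $F_k$ is the log density of the block of outputs $v=(y^k,\tilde y^k)$ for \emph{fixed} inputs, evaluated at the inputs that the views determine. Thus
\[
F_k=\text{const}-\log\det\Sigma-v^*\Sigma^{-1}v,\qquad \Sigma=I+\Phi\Phi^*,
\]
with $\Phi$ linear in the inputs. Suppose that all inputs and outputs in the block have norm at most $R\ge1$. We have three facts.
\begin{itemize}
\item[(i)] Since $\|\Sigma^{-1}\|\le1$, the gradient of $F_k$ has norm at most $\poly\cdot R^3$.
\item[(ii)] The residual satisfies $F_0=\text{const}-\|y^0\|^2-\|\tilde y^0\|^2$ up to an error $\epsilon\cdot\poly\cdot R^4$.
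\item[(iii)] For $k\ge1$, $F_k$ is unchanged when the $|I_k|\times2L$ matrix $[x^k,\overline{\tilde y^k}]$ is multiplied on the left by a unitary matrix $U$. This holds because $G^kU^*$ has the law of $G^k$. The same is true of the $|J_k|\times2L$ matrix $[\tilde x^k,\overline{y^k}]$.
\end{itemize}
By (iii), the matrix with fewer rows can be replaced by the triangular factor $T_k$ in its QR decomposition. This factor is known to one party and has $O(L\min\{L,|I_k|,|J_k|\})$ entries that can be nonzero. The value $F_k$ is a function of $T_k$ and the other party's view.

\emph{Step 3: labels.} In each block, let $R_1$ and $R_2$ be the least positive integers bounding the norms of the two parties' inputs and outputs. Put $R=\max\{R_1,R_2\}$. By the power constraint and the Cauchy--Schwarz inequality, the average of $\E R$ over blocks is at most $\poly$. Fix a sufficiently large threshold $R_0=\poly$. The \emph{label} of the block consists of $R_1,R_2$ and the following data, rounded to precision $1/(\poly\cdot R^3)$:
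\begin{itemize}
\item if $R\le R_0$, all the factors $T_k$;
\item if $R>R_0$, all inputs and outputs of the party $S$.
\end{itemize}
By (i)--(iii), for a given label the sum $\sum_kF_k$ is within $1$ of a function of $\mathbf A$ plus a function of $\mathbf B$.

Let $\Gamma$ be the sequence of all labels. Each value of $\Gamma$ corresponds to a product set of views. On this set the density is within a factor $e^{\pm N}$ of a product function. So the conditional law has relative entropy at most $2N$ from a product law, and
\[
I(\mathbf A;\mathbf B)\le H(\Gamma)+I(\mathbf A;\mathbf B\mid\Gamma)\le H(\Gamma)+2N.
\]

It remains to bound the average entropy of a label. The integers $R_1,R_2$ contribute $O(\ell)$. When $R\le R_0$, each rounded entry costs $O(\ell)$, for a total of $O(L\ell^3)c(\cS)$ by (\ref{eq:count}). When $R>R_0$, the cost is at most $\poly\cdot\log R\le\poly\cdot R(\log R_0)/R_0$. Its average is at most $1$ by the choice of $R_0$. This proves (\ref{eq:goal}).
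\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
The outer bound follows from part (a) and Theorem~\ref{thm:flowcut}.

For the inner bound, let $m=\max\{1,\lfloor L/(C_1\ell^3)\rfloor\}$, where $C_1$ is a large constant. In each cell $Q$ choose a set $Q^\circ$ of $\min\{m,|Q|\}$ nodes. For an edge $e=Q_1Q_2$ put $U_e=Q_1^\circ\cup Q_2^\circ$. We use the following lemma, proved below.

\begin{lemma}\label{lem:exchange}
There is $\rho=\Omega(\ell^{-5})$ such that, simultaneously for all edges $e$, each node of $U_e$ can send independent data to each other node of $U_e$ at rate $\rho/|U_e|$.
\end{lemma}

Represent data at the vertex $Q$ by dividing it evenly among the nodes of $Q^\circ$. To cross $e$, each node at one end sends an equal share of its data to each node at the other end. Since $|U_e|\le2\max\{|Q_1^\circ|,|Q_2^\circ|\}$, the lemma supports a total rate
\[
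\frac\rho2\min\{|Q_1^\circ|,|Q_2^\circ|\}=\Omega(\ell^{-8})\,c(e)
\]
on $e$. A cell of level $K$ is a single node, so routing over these edges delivers the messages.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:exchange}]
\emph{Step 1: the schedule.} Let $\kappa\ge16$ be an integer. Color the squares of each level by their two coordinates modulo $\kappa$, and divide the fading blocks evenly among the pairs (level, color). In a block of level $k$, each cell of the active color serves at most one task. The nodes of a task lie within three squares of that cell, and its transmitters and receivers are distinct. Its total transmit power in any slot is at most one \emph{unit}, defined as $\kappa^22^{-k\alpha}/49$.

A node can be involved in at most a fraction $49/\kappa^2$ of the blocks, so its average power is at most $1\le P$. Divide received signals by $\kappa/7$. Since $\alpha>2$, the noise and the interference from other tasks then have total variance
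\begin{equation}\label{eq:interf}
49\kappa^{-2}+O\Bigl(\sum_{t\ge1}t(\kappa t)^{-\alpha}\Bigr)=O(\kappa^{-2}).
\end{equation}
No node both transmits and receives in a block, so reciprocity plays no role.

All code symbols are binary and are added modulo two to fresh common random bits. From the point of view of one code, the symbols sent by the other codes are therefore i.i.d.\ and uniform, and the channel is memoryless. At the end we fix a good realization of the common randomness.

\emph{Step 2: the case $m=1$.} A task is a single link between the two nodes of $U_e$, served at the level of the larger endpoint of $e$. Take $\kappa$ to be a large constant and use on-off signaling in one slot per block. The received signal variance is at least $3^{-\alpha}$. By (\ref{eq:interf}), an energy detector errs with probability at most $1/4$. Each link gets a fraction $\Omega(1/K)$ of the blocks, so $\rho=\Omega(1/(KL))$. This suffices, since $L=O(\ell^3)$ when $m=1$.

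\emph{Step 3: one relay network per destination.} Now let $m\ge2$ and $\kappa=\lceil C_1\ell\rceil$. Fix $U=U_e$ and a destination $d\in U$. Let $B_k$ be the set of nodes of $U$ in the level $k$ cell of $d$. Let $D_k$ be the set of nodes of $U$ that are far from this cell but not from its parent. Thus $B_0=U$, $B_K=\{d\}$ and
\begin{equation}\label{eq:rings}
B_h\setminus\{d\}\subseteq\bigcup_{k>h}D_k .
\end{equation}

In the task $(e,d,k)$, defined when $D_k\ne\emptyset$, the nodes of $D_k$ transmit and those of $B_k$ listen. It is served by the level $k$ cell of $d$ during a fraction $\tau/|B_k|$ of all blocks. For a fixed cell and a fixed $e$, these fractions sum to at most $\tau$. If $D_k\ne\emptyset$, then $e$ is incident to an ancestor of the cell, so only $O(K)$ edges occur. Hence we may take $\tau=\Omega(1/(K^2\kappa^2))=\Omega(\ell^{-4})$.

For $i\ne d$ let $h(i)$ be the largest $h$ with $i\in B_h$, and put $w_i=1/(K|B_{h(i)}|)$. Then $\sum_iw_i\le1$, and $w_i\le1/|B_k|$ for $i\in D_k$.

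In the first $\lfloor L/2\rfloor$ slots of a block, the transmitters send pilots of unit power, each in its own slot. The assignment of pilot slots is cyclically shifted by a uniform amount, independently for each task and block, using the common randomness. In the remaining slots, $i$ sends symbols $\pm1$ at power $w_i$. Each listener $j$ uses the quantization channel $\hat Y_j=Y_j+\CN(0,1)$ on its normalized output.

Regard one period of the schedule as one channel use, and regard the common randomness as part of the output of $d$. Noisy network coding \cite[Theorem 1]{LKEC} states that each node can send to $d$ at rate $r$ if, for all nonempty $T\subseteq U\setminus\{d\}$,
\begin{equation}\label{eq:nnc}
|T|\,r<I(X_T;\hat Y_{T^c},Y_d\mid X_{T^c})-I(Y_T;\hat Y_T\mid X_U,\hat Y_{T^c},Y_d).
\end{equation}
Here $T^c=U\setminus T$, and the inputs are independent uniform signs. Put $\theta_k=|T\cap B_k|/|B_k|$ and $\theta=\max_k\theta_k$.

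\emph{Step 4: the first term.} Consider a block of the task $(e,d,k)$. Let $b=|B_k\setminus T|$, and let $X$ be a sign sent by $i\in T\cap D_k$ in slot $t$. With $t_i$ the pilot slot of $i$, form the matched filter output
\[
\Xi=\mathrm{Re}\sum_{j\in B_k\setminus T}\overline{\hat Y_j(t_i)}\,\hat Y_j(t).
\]
The normalized gains from $D_k$ to $B_k$ have variance in $[6^{-\alpha},1]$, so $\E[X\Xi]=\Omega(b\sqrt{w_i})$.

Given all signs and shifts, the summands are independent and have variance $O(1)$. Their total mean consists of a term of size $O(b\sqrt{w_i})$ and of terms from transmitters in other tasks that share the pilot slot. The latter have independent signs, and each is present with probability $O(1/L)$. Summing over distances as in (\ref{eq:interf}) shows that their total has second moment $O(b^2/L)$. Therefore
\[
\E\Xi^2=O(b+b^2w_i+b^2/L)=O(b).
\]
By the Pinsker and Cauchy--Schwarz inequalities,
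\[
I(X;\Xi)\ge\tfrac12\E\bigl[\E[X\mid\Xi]^2\bigr]=\Omega(bw_i).
\]
The signs are independent, so these bounds can be added. Per slot of time, the first term in (\ref{eq:nnc}) is at least
\[
\Omega(\tau)\sum_k(1-\theta_k)\sum_{i\in T\cap D_k}w_i .
\]

Let $h$ be the largest index with $\theta_h>1/2$. If there is none, let $h$ maximize $\theta_h$. In both cases $\theta_h\ge\theta/2$, and $\theta_k\le1/2$ for $k>h$. By (\ref{eq:rings}), the double sum is at least $\frac12\sum_{i\in T\cap B_h}w_i\ge\theta/(4K)$.

\emph{Step 5: the second term.} The quantization noises are independent, so this term is at most $\sum_{j\in T}I(Y_j;\hat Y_j\mid\text{signals sent by this network})$. Given those signals, their contribution to $Y_j$ in one block has a covariance matrix of rank at most $2m$ and trace at most $L$. The rest has trace $O(L\kappa^{-2})$.

Use the Gaussian entropy bound and the inequality $\log\det(I+A+B)\le\log\det(I+A)+\mathrm{tr}\,B$ for $A,B\succeq0$. Each listener contributes, per block, at most
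\[
2m\log(1+L)+O(L\kappa^{-2})=O\bigl(L/(C_1\ell^2)\bigr).
\]
Per slot of time, the second term is thus $O(\tau K\theta/(C_1\ell^2))$. For $C_1$ large, this is at most half of the bound in Step 4. Since $|T|\le\theta|U|$, condition (\ref{eq:nnc}) holds with $r=\Omega(\tau/(K|U|))$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:pmf}]
The bounds on $f^*_\pi$ follow from Theorems~\ref{thm:flowcut} and~\ref{thm:main}. Step 2 of the last proof, with one node chosen in each cell, works for every $L$. It gives each edge rate $\Omega(1/(KL))$, while $c(e)\le L$. Multihop routing therefore achieves $\Omega(L^{-2}\ell^{-1})\cF$, and $\Lambda\subseteq O(\ell^4)\cF$.
\end{IEEEproof}

\subsubsection{Random Fading with Local Rx-only CSI}

Now let $L=1$, and let the gains be independent for all ordered pairs. Each node $j$ is told its incoming gains $(H_{ji}(t))_{i\ne j}$ exactly and for free. It may even know them in advance for all $t$. It is not told the gains into other nodes.

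\begin{theorem}\label{thm:local}
Let $S\subset V$. Let $\cB$ be a family of disjoint cells that cover $S^c$, such that every node of $S$ is far from every cell of $\cB$. With local receiver CSI, every feasible $\lambda$ satisfies
\[
\lambda(S,S^c)\le O(\ell^8)\sum_{B\in\cB}|B|^{2/3}.
\]
\end{theorem}

In comparison, the cut-set bound for this model is at least the coherent capacity of the multiple antenna channel from $S$ to $S^c$, which is $\Omega(\min\{|S|,|S^c|\})$.

\begin{IEEEproof}
Consider a code of length $N$ with vanishing probability of error.

\emph{Step 1: reduction to a public transcript.} Apply Lemma~\ref{lem:kernel} to each $B\in\cB$, and split the channel from $S$ to $S^c$ as in (\ref{eq:comp}). Each $B$ has $O(\ell^2)$ components, with $I_k=S$ and $J_k=B$.

For each slot and each component at $j$, including the residual, give node $j$ a \emph{sample}: its row of the matrix and its coordinate of the output. The samples determine its gains from $S$. For a fixed input, a sample has the law $\nu_x$ of $(h,\,h^Tx+z)$, where $h\in\C^S$ and $z$ are standard Gaussian. For $k\ge1$, the vector $x=x^k$ is the same for all $j\in B$. For the residual, $x_i=\gamma\sqrt{e_{ij}}X_i$.

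Let $H'(t)$ be the matrix of gains from $S^c$ to all nodes, and put $\delta_t=(1+2\|H'(t)\|)^{-1}$. Write the noise vector as $\delta_tH'(t)\zeta(t)+Z'(t)+Z''(t)$. Given $H'$, the vectors $\zeta,Z',Z''$ are independent Gaussians with covariances $I$, $I/2-\delta_t^2H'H'^*$ and $I/2$. On $S^c$, $Z''$ consists of the scaled component noises and the noise added after (\ref{eq:comp}).

Reveal to everyone $H'$, $Z'$, this added noise, and the messages and private randomness of $S^c$. We condition on these variables throughout. Let $W$ comprise the messages, private randomness, internal gains and noise $Z''$ of $S$. The \emph{transcript} $\Pi$ consists of
\[
\tilde X_j(t)=X_j(t)+\delta_t\zeta_j(t),\qquad j\in S^c,\ t\le N,
\]
followed by the messages from $S$ as decoded in $S^c$.

The inputs of $S$ are now causal functions of $W$ and $\Pi$. The actions of $j\in S^c$ are functions of its own samples $s_j$ and the earlier transcript. By Fano's inequality, it suffices to bound $I(W;\Pi)$.

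\emph{Step 2: the likelihood.} Let $f_j(s_j)$ be the density of $j$'s part of the transcript, given its samples and, causally, the other parts. It is a bounded function that depends on $\Pi$. Let $\nu_j$ be the product of the laws $\nu_x$ over $j$'s samples, at the inputs determined by $(W,\Pi)$. The density of the transcript is
\[
p(\Pi\mid W)=\prod_{j\in S^c}\nu_jf_j .
\]
Given $(W,\Pi)$, the law of $s_j$ is proportional to $f_j\,d\nu_j$. We claim that, for large $N$,
\begin{equation}\label{eq:cost}
\E\log\frac{f_j(s_j)}{\nu_jf_j}=O(N\ell).
\end{equation}

Let $g_j$ be a reference density for $j$'s part of the transcript. Under $g_j$, the $\tilde X_j(t)$ are i.i.d.\ $\CN(0,P+1)$. The decoded messages are the true ones with probability $1/2$ and uniform otherwise. The power constraint, the bound $\E\log(1/\delta_t)=O(\ell)$ and the vanishing error probability give $\E\log(f_j(s_j)/g_j)=O(N\ell)$.

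Next, $g_j\prod_{j'\ne j}\nu_{j'}f_{j'}$ is a probability density in $\Pi$: it describes the system in which $j$'s part is drawn from $g_j$. So $\E\log(g_j/\nu_jf_j)\le0$, and (\ref{eq:cost}) follows.

\emph{Step 3: a law for the samples that ignores $W$.} Let $\sigma_R$ be the product Gaussian law with variance $1+1/n$ on each coordinate of $h$, and variance $(n+1)R^2+1$ on the last coordinate. If $\|x\|\le R$, its covariance dominates that of $\nu_x$, which has determinant one. Hence
\begin{equation}\label{eq:dom}
\nu_x\le e\bigl((n+1)R^2+1\bigr)\,\sigma_R .
\end{equation}
Likewise, if $\|x\|\le n^{-2}$, then $\nu_x\le e^{2/n}\sigma'$, where $\sigma'=\CN(0,(1+n^{-2})^2I)$.

Let $R(t)$ be the least positive integer bounding the norm of $X_S(t)$ and of all the vectors $x$ in slot $t$. The average of $\E R(t)$ is at most $\poly$. Choose $R_0=\poly$ and $1/\eta=\poly$ large, and then $\omega=\Theta(\ell)$ large enough that $e^{-\omega}\nu_x\le\eta\sigma_{R_0}$ for $\|x\|\le R_0$. For each $B$, choose $M_B=O(\ell^5|B|^{2/3})$ so that the parameter $\beta_B$ of Lemma~\ref{lem:hyper} is at most $|B|^{-1/3}/2$.

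Generate fictitious samples as follows, independently in each slot. First draw $R\ge1$ with probability $1/(R(R+1))$.
\begin{itemize}
\item If $R>R_0$, draw all samples from $\sigma_R$.
\item If $R\le R_0$, draw the residual samples from $\sigma'$. For each other component of each $B$, draw a matrix $\Theta$ with $M_B$ independent columns of law $\sigma_{R_0}$. The nodes of $B$ draw their samples of this component independently from $(1-\eta)\mu_\Theta+\eta\sigma_{R_0}$.
\end{itemize}
Let $\mathcal H$ be the collection of all the variables $R$ and $\Theta$. Let $\sK_j$ be the law of $j$'s fictitious samples given $\mathcal H$. Running the nodes of $S^c$ on these samples produces the probability density $q(\Pi)=\E_{\mathcal H}\prod_j\sK_jf_j$. It does not depend on $W$, so
\begin{equation}\label{eq:dual}
I(W;\Pi)\le\E\log\frac{p(\Pi\mid W)}{q(\Pi)} .
\end{equation}

\emph{Step 4: change of measure.} Fix $(W,\Pi)$. Let $\E'$ refer to another law for $\mathcal H$, in which $R=R(t)$ in slot $t$, and the columns of each $\Theta$ are independent with the law $\nu_x$ of its component. Let $\mathsf D$ be the relative entropy of this law from the previous one. By Jensen's inequality,
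\begin{equation}\label{eq:gibbs}
\log q(\Pi)\ge\sum_j\E'\log\sK_jf_j-\mathsf D .
\end{equation}
By (\ref{eq:dom}), each column contributes $O(\ell)$ to $\mathsf D$. Therefore
\begin{equation}\label{eq:kl}
\E\mathsf D=O(N\ell^3)\sum_BM_B .
\end{equation}

Fix $j\in B$ and put $p_B=1-\beta_B$. For a single sample, its fictitious law $\sK$ satisfies
\begin{equation}\label{eq:single}
\E'\log\sK f\ge\log\|f\|_{L^{p_B}(\nu_x)}-a\qquad\text{for all bounded }f\ge0,
\end{equation}
with the following losses $a$.
\begin{itemize}
\item If $R(t)\le R_0$ and $k\ge1$, then $a=O(\eta+e^{-\omega})$ by Lemma~\ref{lem:hyper}.
\item If $R(t)\le R_0$ and $k=0$, then $\|x\|\le n^{-2}$ by the choice of $\epsilon$, and $a=2/n$.
\item If $R(t)>R_0$, then $a=O(\log(nR(t)))$ by (\ref{eq:dom}).
\end{itemize}
There are $O(n\ell^2)$ samples per slot. By the choice of $\eta$ and $R_0$, the expected sum of all losses is $O(N)$.

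Inequality (\ref{eq:single}) extends to products, with the losses added. For two independent random laws $\sK,\sK'$, fix $\sK'$ and apply (\ref{eq:single}) to $s\mapsto\sK'f(s,\cdot)$. The map $u\mapsto\log\|e^u\|_{p_B}$ is convex, so moving the expectation over $\sK'$ onto $u(s)=\log\sK'f(s,\cdot)$ can only decrease the result. Then apply (\ref{eq:single}) to $\sK'$ for each $s$.

Thus $\E'\log\sK_jf_j$ is at least $\log\|f_j\|_{L^{p_B}(\nu_j)}$ minus the losses of $j$. One more application of Jensen's inequality gives
\[
\log\|f_j\|_{L^{p_B}(\nu_j)}\ge\log\nu_jf_j-\frac{\beta_B}{p_B}\,
\E\Bigl[\log\frac{f_j(s_j)}{\nu_jf_j}\Bigm|W,\Pi\Bigr].
\]
Combining this with (\ref{eq:cost}) and (\ref{eq:dual})--(\ref{eq:kl}), we obtain
\[
\frac1NI(W;\Pi)\le O(1)+\sum_{B\in\cB}O\bigl(\ell^3M_B+\ell\beta_B|B|\bigr)=O(\ell^8)\sum_{B\in\cB}|B|^{2/3}.
\]
\end{IEEEproof}

\subsection{Computational Methods}

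The graph $G_L$ has at most $n(K+1)$ vertices and bounded degree. For any traffic matrix, its largest multiple in $\cF$ is the value of a linear program of polynomial size. By Theorem~\ref{thm:main}, this gives upper and lower bounds, with ratio $O(\ell^{12})$, on the largest multiple that is feasible without CSI. The solution of the program also supplies the routes for the achievable scheme. We have not optimized the powers of $\ell$.

\subsection{Application}

We now evaluate the bounds for a geometric random network.

\begin{corollary}\label{cor:random}
Place $n$ nodes independently and uniformly in the unit square. Let $P\ge1$ and $L$ be bounded by a fixed power of $n$, on which the constants below may depend, and put $L'=\min\{L,n\}$. With probability tending to one, the following hold.
\begin{itemize}
\item[(a)] With no CSI, with or without reciprocity,
\[
\Omega\bigl(\sqrt{nL'}/\log^9n\bigr)\le n^2f^*\le O\bigl(\sqrt{nL'}\,\log^4n\bigr).
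\]
\item[(b)] In the model of Theorem~\ref{thm:local},
\[
\Omega\bigl(\sqrt n/\log^9n\bigr)\le n^2f^*\le O\bigl(n^{2/3}\log^8n\bigr).
\]
\end{itemize}
\end{corollary}
\begin{IEEEproof}
By Chernoff and union bounds, the following events hold with probability tending to one.
\begin{itemize}
\item We have $r_{\min}\ge n^{-2}$, so $\ell=\Theta(\log n)$.
\item Every dyadic square of area $a$ has $O(na+\log n)$ nodes. It has at least $na/2$ nodes if $na\ge C\log n$, for a suitable constant $C$.
\item The left and right halves have $\Theta(n)$ nodes each, and $O(\sqrt n)$ nodes lie within $4/\sqrt n$ of the line between them.
\end{itemize}

For the upper bound in (a), let $\cS$ consist of the cells in the left half. Apart from two edges at the root, the cut edges join cells adjacent to the middle line. A level $k$ with $4^k\le n$ contributes $O(2^k\min\{L,n4^{-k}\}+2^k\log n)$. Each deeper level contributes $O(\sqrt n)$. Thus $c(\cS)=O(\sqrt{nL'}\log n)$, and Theorem~\ref{thm:main}(a) applies.

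For the lower bounds, choose a level whose squares have area $a$ with $na=\Theta(L'+\log n)$ and $na\ge C\log n$. Route each commodity up to this level, along a row and then a column, and down to its destination. With uniform flow $f$, an edge within this level carries $O(n^2f\sqrt a)$ and has capacity $\Omega(L')$. The edge from a deeper cell $Q$ to its parent carries at most $2nf|Q|$ and has capacity $\Omega(|Q|/\log n)$. So $G_L$ supports $n^2f=\Omega(\sqrt{nL'}/\log n)$, and Theorem~\ref{thm:main}(b) applies. Additional CSI can be ignored, so the lower bound also holds in (b).

For the upper bound in (b), let $S$ be the set of nodes in the left half. For each $k\ge2$ with $4^k\le n$, include in $\cB$ the level $k$ cells in the right half at distance exactly $2^{-k}$ from the middle line. Cover the remaining $O(\sqrt n)$ nodes of $S^c$ by cells of level $K$. Then
\[
\sum_{B\in\cB}|B|^{2/3}=O\Bigl(\sqrt n+\sum_{4^k\le n}2^k(n4^{-k}+\log n)^{2/3}\Bigr)=O(n^{2/3}),
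\]
and Theorem~\ref{thm:local} applies.
\end{IEEEproof}

The same bounds hold for the total rate of a random permutation flow. The lower bounds follow from two stage routing, and the upper bounds hold because $\Theta(n)$ of its pairs cross from left to right. In particular, without free CSI, throughput $n^{1-o(1)}$ is possible if and only if $L\ge n^{1-o(1)}$.

\end{document}
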